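\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\tR}{\widetilde R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp high-frequency bounds on the regularised boundary integral
operator for sound-hard scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
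We consider the regularised combined-field operator $B$ on $L^2(\Gamma)$ for the
Helmholtz exterior Neumann problem with large wavenumber $k$. For smooth
nontrapping obstacles and a fixed coupling parameter we prove
$\|B^{-1}\|\lesssim k^{1/2}$, improving the bound $k^{2/3}$ of Galkowski,
Marchand and Spence. We prove a matching lower bound for every such obstacle
that is not convex. The upper bound extends to trapping obstacles and to all
real nonzero coupling parameters. We also remove all logarithmic factors from
the bounds on $\|B\|$ for piecewise-smooth boundaries. The main tool is a
bilinear estimate for the boundary traces of waves on opposite sides of $\Gamma$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and informal description of the results}

Sound-hard scattering is often computed with a second-kind integral operator
$B$ in which the hypersingular operator is composed with a regulariser
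\cite{BET,BT}. Galkowski, Marchand and Spence \cite{GMS} gave the first bounds
on the condition number of $B$ for obstacles other than balls. For a smooth
nontrapping obstacle and a fixed coupling parameter $\eta$, they proved
\[
\|B\|\lesssim k^{1/4}\log k,\qquad \|B^{-1}\|\lesssim k^{2/3}.
\]
The exponent $2/3$ is still the one used in the error analysis of \cite{GRS},
and we know of no later improvement of either bound.

We show that the optimal exponent for the inverse is $1/2$, and that every
nonconvex smooth nontrapping obstacle attains it. We also show that the
logarithms in the norm bounds are unnecessary. The bound on the condition number
thus falls from $k^{11/12}\log k$ to $k^{3/4}$ for fixed $\eta$, and to
$k^{2/3}$ for $\eta=k^{-1/4}$.

\subsection{The exterior Neumann problem}

Let $\Omega^-\subset\R^d$, $d\ge2$, be a bounded Lipschitz open set with boundary
$\Gamma$ and outward normal $n$. Assume that
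$\Omega^+=\R^d\setminus\overline{\Omega^-}$ is connected. The exterior Neumann
problem asks for an outgoing solution of $(\Delta+k^2)u=0$ in $\Omega^+$ with
prescribed $\partial_nu$. Fix a large ball $D\supset\overline{\Omega^-}$, let
$\mathcal R_N(k)$ be the outgoing Neumann resolvent in $\Omega^+$, and put
\[
\varrho(k)=1+k\,\|1_D\mathcal R_N(k)1_D\|_{L^2\to L^2}.
\]
If the obstacle is smooth and nontrapping then $\varrho(k)\lesssim1$
\cite{Va,MS}. Geometric terms are defined in Appendix \ref{s:geo}.

\subsection{The integral operators}

Let $\Phi_k$ be the outgoing fundamental solution. Let $S_k,K_k,K_k',H_k$ be the
operators on $\Gamma$ whose kernels are $\Phi_k(x-y)$ and its derivatives
$\partial_{n(y)}$, $\partial_{n(x)}$, $\partial_{n(x)}\partial_{n(y)}$,
respectively. For $\eta\in\R\setminus\{0\}$ define
\[
B=i\eta(\tfrac12I-K_k)+RH_k,\qquad B'=i\eta(\tfrac12I-K_k')+H_kR.
\]
Throughout, $h=1/k$. We write $H^s_h$ for the Sobolev spaces in which each
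derivative is weighted by $h$, and $\Psi^m_h$ for the semiclassical
pseudodifferential operators of order $m$ on $\Gamma$ \cite{Zw}. For smooth
$\Gamma$ we use the class of regularisers of \cite{GMS}, which contains $S_{ik}$.

\begin{assumption}\label{a:R}
$R=h\tR$, where $\tR\in\Psi_h^{-1}$ is elliptic with real principal symbol.
\end{assumption}

\section{Statement of the main results}

Unmarked norms are $L^2$ norms or $L^2\to L^2$ operator norms. All constants are
independent of $k$ and $\eta$.

\begin{theorem}[Bounds on $B$ and $B'$]\label{t:norm}
Let $\Gamma$ be Lipschitz and piecewise smooth. Let $p=1/6$ if $\Gamma$ is
piecewise curved, and $p=1/4$ otherwise. For $k\ge1$,
\begin{equation}\label{e:ops}
\|K_k\|+\|K_k'\|\le Ck^p,\qquad \|H_k\|_{H^1_h\to L^2}\le Ck,\qquad
\|S_{ik}\|_{L^2\to H^1_h}\le Ck^{-1}.
\end{equation}
Consequently, if $R=S_{ik}$, or if $\Gamma$ is smooth and Assumption \ref{a:R}
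holds, then
\[
\|B\|+\|B'\|\le C(1+|\eta|k^p).
\]
\end{theorem}

\begin{theorem}[Upper bounds on the inverses]\label{t:upper}
Let $\Gamma$ be smooth and let Assumption \ref{a:R} hold. There are $k_0,C>0$
such that, for all $k\ge k_0$ and $\eta\in\R\setminus\{0\}$, the operators $B$
and $B'$ are invertible on $L^2(\Gamma)$ and
\begin{equation}\label{e:upper}
\|B^{-1}\|+\|(B')^{-1}\|\le C\Big(|\eta|^{-1}+\varrho(k)
\min\big\{(1+|\eta|^{-1})k^{1/2},\,k^{2/3}\big\}\Big).
\end{equation}
If $\Omega^-$ is convex with positive principal curvatures, the right-hand side
can be replaced by $C(|\eta|^{-1}+k^{1/3})$.
\end{theorem}

\begin{theorem}[Lower bound on the inverses]\label{t:lower}
Let $\Omega^-$ be smooth, nontrapping and not convex, and let Assumption
\ref{a:R} hold. There are $k_0,c>0$ such that, for all $k\ge k_0$ and
$\eta\in\R\setminus\{0\}$,
\[
\min\big\{\|B^{-1}\|,\|(B')^{-1}\|\big\}\ge \frac{c\,k^{1/2}}{1+|\eta|}.
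\]
\end{theorem}

\begin{corollary}[Nontrapping obstacles]
Let $\Omega^-$ be smooth and nontrapping, let Assumption \ref{a:R} hold, and let
$k$ be large. If $|\eta|\sim1$, then $\|B^{-1}\|\lesssim k^{1/2}$ and
$\|B\|\|B^{-1}\|\lesssim k^{3/4}$. If in addition $\Omega^-$ is not convex, then
$\|B^{-1}\|\sim k^{1/2}$. If instead $k^{-2/3}\le|\eta|\le k^{-1/4}$, then
$\|B\|\|B^{-1}\|\lesssim k^{2/3}$.
\end{corollary}

\subsection{Discussion of the main results}

\paragraph{Comparison with earlier bounds.}
Theorem \ref{t:norm} removes the logarithms from \cite[Theorem 2.1]{GMS}, and
from the bounds on $K_k$ and $H_k$ in \cite{HT,Ga19,GMS}. Galkowski and Smith
\cite{GS} expected the corresponding logarithm for $S_k$ to be removable. Both
powers $k^p$ in \eqref{e:ops} are attained by known examples \cite{HT,GSp}.

Theorem \ref{t:upper} improves \cite[Theorem 2.3]{GMS}, where $\eta$ is fixed.
The dependence on $\eta$ comes from Lemma \ref{l:int}, which is the $H^1_h$ form
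of an estimate assumed in \cite[\S9]{GMS}. For any smooth obstacle,
$\varrho(k)\lesssim k^{5d/2+\varepsilon}$ outside a set of frequencies of
arbitrarily small measure \cite{LSW}. For those frequencies and fixed $\eta$,
\eqref{e:upper} lowers the exponent $5d/2+1+\varepsilon$ of \cite{GMS} by $1/2$.
For the nonconvex kite, \cite[\S8]{GMS} observed growth like $k^{0.41}$ up to
$k=1280$. Our results show that the asymptotic exponent is $1/2$.

\paragraph{Why the exponent is $1/2$.}
The inverse of $B$ is essentially an interior solution operator followed by the
exterior Neumann-to-Dirichlet map \cite[Lemma 6.1]{BSW}. The exponent $2/3$
results from estimating the two factors separately. The bound on the second
factor cannot be improved, as the quasimode in \S\ref{s:lower} shows.
Heuristically, however, the two factors cannot be large together. The traces of
a wave are largest where it glides along $\Gamma$, and a direction that is
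gliding on one side of $\Gamma$ is diffractive on the other. Proposition
\ref{p:bil} turns this into a gain of $k^{-1/6}$, however the curvature
degenerates.

\paragraph{Sources of the methods.}
The one-sided $k^{1/3}$ trace bound, and its improvement at strictly diffractive
points, are due to Tataru \cite{Ta}; see also \cite{Ga16} for weighted estimates
near glancing. Lemma \ref{l:airy} is an abstract version of these estimates that
can be rescaled as the curvature tends to zero. Proposition \ref{p:bil} also uses
Kato's commutator method \cite{Ka}. Lemma \ref{l:normal} refines the
normal-derivative bound of \cite{CHT,Tacy}. The quasimode in \S\ref{s:lower} is
the classical whispering-gallery ansatz \cite{BB}.

\paragraph{What is not proved.}
We do not determine the exact order of $\|B^{-1}\|$ for individual convex
obstacles, or its optimal dependence on $\eta$. The bounds on the inverse
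require $\Gamma$ to be smooth.

\subsection{Outline and notation}

\S\ref{s:recap} lists the results we quote. \S\ref{s:trace} proves the trace
estimates, \S\ref{s:ops} proves \eqref{e:ops}, and \S\ref{s:bvp} treats the
exterior and interior problems. \S\ref{s:proofs} proves the main theorems.

The \emph{Cauchy data} of $u$, on either side of $\Gamma$, are
$(a,b)=(u|_\Gamma,h\partial_nu)$. We fix an even cutoff
$\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Except in
\S\ref{s:ops} and Theorem \ref{t:norm}, $\Gamma$ is smooth and $h$ is small.

\section{Recap of existing results}\label{s:recap}

\paragraph{Layer potentials.}
The single- and double-layer potentials $\mathcal S,\mathcal K$ have the
following traces from $\Omega^\pm$ \cite{CGLS}:
\[
\gamma^\pm\mathcal S=S_k,\quad \partial_n^\pm\mathcal S=\mp\tfrac12I+K_k',\quad
\gamma^\pm\mathcal K=\pm\tfrac12I+K_k,\quad \partial_n^\pm\mathcal K=H_k.
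\]
By Green's representation, the Cauchy data of an outgoing solution in $\Omega^+$
(upper sign) or of a solution in $\Omega^-$ (lower sign) satisfy
\begin{equation}\label{e:cald}
a=\pm2K_ka\mp2kS_kb.
\end{equation}
The transpose of $B$ is $B'$ with $R$ replaced by its transpose. Transposition
preserves Assumption \ref{a:R} and fixes $S_{ik}$. It therefore suffices to
prove each bound for one of $B$ and $B'$.

\paragraph{High frequencies.}
Let $Z$ quantise a cutoff $z(|\xi|)\in[0,1]$ that equals $1$ for $|\xi|\le2$ and
$0$ for $|\xi|\ge3$. By \cite[Theorem 4.4]{GMS},
\begin{equation}\label{e:HF}
(1-Z)K_k,\ K_k(1-Z)\in h\Psi_h^{-1},\qquad 2k(1-Z)S_k\in\Psi_h^{-1},\qquad
2hH_k(1-Z)\in\Psi_h^1.
\end{equation}
The last two operators have principal symbols $(1-z)(|\xi|^2-1)^{-1/2}$ and
$-(1-z)(|\xi|^2-1)^{1/2}$.

\paragraph{Restriction.}
If $\Sigma$ is a compact piece of a smooth hypersurface, then
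\begin{equation}\label{e:restr}
\int_{|\xi|=r}|\widehat{f\delta_\Sigma}|^2\,d\sigma\le C\la r\ra^\alpha\|f\|^2
\end{equation}
with $\alpha=1/2$, uniformly over graphs bounded in $C^{1,1}$. If $\Sigma$ has
definite second fundamental form, \eqref{e:restr} holds with $\alpha=1/3$. See
\cite[\S4]{GS} and \cite{BGT,Ta}.

\paragraph{The Morawetz identity.}
Let $(h^2\Delta+1)v=0$ in $\Omega^-$. For any choice of origin, multiplication by
$x\cdot\nabla\bar v+\frac{d-1}2\bar v$ gives
\begin{equation}\label{e:mor}
\int_{\Omega^-}|h\nabla v|^2+|v|^2
=\int_\Gamma(x\cdot n)\big(|b|^2+|a|^2-|h\nabla_\Gamma a|^2\big)
+2\Re\int_\Gamma b\big(x\cdot h\nabla_\Gamma\bar a+\tfrac{d-1}2h\bar a\big).
\end{equation}

\section{New estimates on boundary traces}\label{s:trace}

\subsection{An operator-valued Airy equation}

\begin{lemma}\label{l:airy}
Let $X(y)$, $y\ge0$, be bounded self-adjoint operators on a Hilbert space. Assume
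$\|X'\|\le6/5$ and that $X'$ is Lipschitz with constant $\delta\le1$. Let
$w\in H^2(0,\infty)$ have bounded support and solve $w''+Xw=f$. Put $a=w(0)$,
$b=w'(0)$, $X_0=X(0)$, $a_-=1_{(-\infty,0)}(X_0)a$, and
\[
\Lambda=(1+|X_0|)^{1/2},\qquad \cC=\|\Lambda^{1/2}a\|^2+\|\Lambda^{-1/2}b\|^2.
\]
Then, with absolute constants:
\begin{itemize}
\item[(i)] $\cC\lesssim\|w\|^2+\|f\|^2+\|a_-\|\|b\|$.
\item[(ii)] If $X'\ge I$, then
$\cC\lesssim\|f\|\|w\|+\|f\|^2+\delta\|w\|^2+\|a_-\|\|b\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the right-hand side of the estimate being proved. We use a
parameter $r_0\ge1$, and only constants written $C'$ depend on it. In case (i),
put $r_0=1$ and $\cB=\|w\|$. In case (ii), put $\beta=(X')^{1/2}$, which is
$\delta$-Lipschitz. Extend $\beta w$ by zero to $y<0$ and put
\[
\cB^2=\frac1{2\pi}\int(1+\tau^2/r_0^2)^{-1}\|\widehat{\beta w}(\tau)\|^2d\tau.
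\]
In both cases, for $\psi\in H^1(0,\infty)$,
\begin{equation}\label{e:test}
\Big|\int\la w,\psi\ra dy\Big|\le
\cB\big(\|\psi\|+Cr_0^{-1}\|\psi\|_{H^1}+Cr_0^{-1/2}\|\psi(0)\|\big).
\end{equation}
In case (ii) this follows from Plancherel's theorem after extending
$\beta^{-1}\psi$ to $y<0$ by $e^{r_0y}\beta(0)^{-1}\psi(0)$.

\emph{Step 1: decaying test functions.}
Let $\Pi=1_{(-\infty,1]}(X_0)$, $\nu=\max(-X_0,0)^{1/2}$ and $\mu=\max(1,\nu)$.
For $\phi_0\in\operatorname{ran}\Pi$ put $\phi=e^{-y\mu}\phi_0$ and
\[
\psi=\phi''+X\phi=(1+X_0)_+\phi+(X-X_0)\phi.
\]
Then $\la b+\mu a,\phi_0\ra=\int\la w,\psi\ra-\int\la f,\phi\ra$, and
$\|\phi\|+\|\psi\|_{H^1}\lesssim\|\phi_0\|$. If $\phi_0=\nu\mu^{-1}\phi_1$, the
spectral theorem gives
\[
\|\psi\|\le\Big(\max_{0\le s\le1}\frac{s(1-s^2)}{\sqrt2}+\frac65\cdot\frac12\Big)
\|\phi_1\|\le0.9\|\phi_1\|.
\]
Hence \eqref{e:test} implies
\begin{equation}\label{e:ell}
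\|\Pi(b+\mu a)\|\lesssim\cB+\|f\|,\qquad
\|\nu\mu^{-1}(b+\mu a)\|\le(0.9+Cr_0^{-1/2})\cB+C\|f\|.
\end{equation}

\emph{Step 2: a multiplier of Hilbert-transform type.}
For $r\ge r_0$ let $\zeta=re^{i\pi/4}$, $p_r(y)=\Re(e^{i\pi/4}e^{-\zeta y})$, and
$m_r(y)=\operatorname{sgn}(y)p_r(|y|)$. Pair the equation with $m_r*w$, where $w$
is extended by zero, and take real parts. Since $m_r$ is real and odd, integration
by parts gives
\begin{multline}\label{e:id}
\Re\Big\la b,\int p_rw\Big\ra-\Re\Big\la a,\int p_rw'\Big\ra\\
+\frac12\Re\iint m_r(y-y')\big\la(X(y)-X(y'))w(y),w(y')\big\ra
=\Re\int\la f,m_r*w\ra.
\end{multline}
Put $e(\zeta)=\int e^{-\zeta y}(f-(X-X_0)w)\,dy$. The equation gives
\[
\int e^{-\zeta y}w=(\zeta^2+X_0)^{-1}(b+\zeta a+e),\qquad
\int e^{-\zeta y}w'=(\zeta^2+X_0)^{-1}(\zeta b-X_0a+\zeta e),
\]
and likewise for $\bar\zeta$. Substitute these into \eqref{e:id}. The terms
containing both $a$ and $b$ cancel, and the first line becomes
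\[
\la g_r(X_0)b,b\ra+\la X_0g_r(X_0)a,a\ra+\text{error},\qquad
g_r(x)=\frac{x+r^2}{\sqrt2(x^2+r^4)}.
\]
Apply \eqref{e:test} to $\psi=e^{-\bar\zeta y}(X-X_0)\phi_0$, which vanishes at
$0$. This gives $\|e\|\lesssim r^{-1/2}(\|f\|+\cB/r_0)$. Also
$\|(\zeta^2+X_0)^{-1}b\|+r\|(\zeta^2+X_0)^{-1}a\|\lesssim r^{-1}\cC^{1/2}$. So the
error is $O(r^{-3/2}(\|f\|+\cB/r_0)\cC^{1/2})$.

Multiply \eqref{e:id} by $\sqrt2r_0$ and integrate over $r\ge r_0$. We have
$\int_{r_0}^\infty m_r(y)\,dr=\vartheta(y)/y$, where
\[
\vartheta(y)=\Re\exp(-r_0e^{i\pi/4}|y|),\qquad
\widehat\vartheta(\tau)=\frac{\sqrt2r_0(\tau^2+r_0^2)}{\tau^4+r_0^4}
\ge\frac{\sqrt2}{r_0}\,\frac1{1+\tau^2/r_0^2}.
\]
Since $\|\widehat\vartheta\|_{L^1}=2\pi$ for every $r_0$, the kernels
$\int_{r_0}^{r_1}m_r\,dr$ have uniformly bounded Fourier transforms. The source
term therefore contributes at most $C'\|f\|\|w\|$.

In case (i) the double integral contributes $O(\|w\|^2)$. In case (ii),
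\[
\frac{X(y)-X(y')}{y-y'}=\beta(y')\beta(y)+O(\delta|y-y'|),
\]
so it contributes at least $\cB^2-C\delta\|w\|^2$. Define
\[
g(x)=r_0\int_{r_0}^\infty\frac{x+r^2}{x^2+r^4}\,dr,\qquad
\cP=\la gb,b\ra+\la(X_0)_+ga,a\ra,
\]
where $g$ abbreviates $g(X_0)$. In both cases we have shown that
\begin{equation}\label{e:main}
\cP+\cB^2\le\|g^{1/2}\nu a\|^2+Cr_0^{-1/2}\cB\,\cC^{1/2}
+C'\big(\mathcal D+\|f\|\cC^{1/2}\big).
\end{equation}

\emph{Step 3: absorption.}
For $x\ge0$ we have $g(x)\ge c(1+x)^{-1/2}$. For $x<0$ the integrand defining $g$
has integral zero over $(0,\infty)$. Writing $g$ as an integral over
$(r_0,\infty)$ or over $(0,r_0)$ then gives $0\le g(x)\le\min(1,r_0^2/|x|)$.

Thus $\cP$ controls the part of $\cC$ involving $b$ on $\{X_0\ge0\}$ and $a$ on
$\{X_0>1\}$. The first bound in \eqref{e:ell} then controls $a$ on
$\{0\le X_0\le1\}$. On $\{X_0<0\}$, expand $\|\mu^{-1/2}(b+\mu a)\|^2$ and use the
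same bound. Altogether,
\begin{equation}\label{e:CP}
\cC\le C(\cP+\cB^2+\mathcal D).
\end{equation}
Since $g\nu\le r_0$, expanding a square also gives
\[
\|g^{1/2}\nu a\|^2\le\|\nu\mu^{-1}(b+\mu a)\|^2+2r_0\|a_-\|\|b\|.
\]
In case (i) this is $O(\mathcal D)$ by \eqref{e:ell}, and \eqref{e:main} and
\eqref{e:CP} finish the proof. In case (ii) it is at most
$0.9\cB^2+C'\mathcal D$ when $r_0$ is large. Then \eqref{e:main} and \eqref{e:CP}
give $\cC\le Cr_0^{-1/2}\cC+C'\mathcal D$, and we fix $r_0$ large.
\end{proof}

\begin{corollary}\label{c:scaled}
Let $h^{1/4}\le\kappa\lesssim1$. Let $E(t)$, $0\le t\le T$, be bounded and
self-adjoint, with $\|E'\|\le\frac65\kappa$ and $\|E''\|\lesssim1$. Suppose that
$h^2w''+Ew=hF$ and that $w$ vanishes near $T$. Put
\begin{gather*}
\omega=\kappa^{2/3}h^{-1/3},\qquad
\Lambda_\kappa=\big((h\kappa)^{2/3}+|E(0)|\big)^{1/2},\qquad
\Pi_-=1_{(-\infty,0)}(E(0)),\\
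\cC_\kappa(w)=\|\Lambda_\kappa^{1/2}w(0)\|^2+\|\Lambda_\kappa^{-1/2}hw'(0)\|^2.
\end{gather*}
Then
\begin{equation}\label{e:glide}
\cC_\kappa(w)\lesssim\omega\|w\|^2+\omega^{-1}\|F\|^2+\|\Pi_-w(0)\|\|hw'(0)\|.
\end{equation}
If $E'\ge\kappa$, then
\begin{equation}\label{e:diff}
\cC_\kappa(w)\lesssim\|F\|\|w\|+\omega^{-1}(\|F\|^2+\|w\|^2)
+\|\Pi_-w(0)\|\|hw'(0)\|.
\end{equation}
\end{corollary}

\begin{proof}
With $\sigma=(h\kappa)^{1/3}$, apply Lemma \ref{l:airy} to $y=\sigma t/h$,
$X=E/\sigma^2$ and $f=hF/\sigma^2$, extending $X$ affinely beyond $t=T$. Here
$\cC_\kappa=\sigma\cC$, $\omega=\sigma^2/h\ge h^{-1/6}$ and
$\delta=O(\omega^{-2})$.
\end{proof}

\subsection{The equation in a collar}\label{s:collar}

Let $t\in[-t_0,t_0]$ be the signed distance to $\Gamma$, positive in $\Omega^+$.
Write the volume element as $J\,dt\,ds$. Then
\[
J^{1/2}(h^2\Delta+1)J^{-1/2}=h^2\partial_t^2+\cE(t),
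\]
where $\cE(t)$ is a self-adjoint differential operator on $L^2(\Gamma)$ and
$\cE(0)=1+h^2\Delta_\Gamma+O(h^2)$. Its principal symbol is
$e(t,x,\xi)=1-|\xi|_t^2$, where $|\cdot|_t$ is the metric of the parallel
surface. Moreover $\partial_te|_{t=0}=2\,\mathrm{II}(\xi,\xi)$, where the second
fundamental form $\mathrm{II}$ is positive for a ball.

Let $Y,Y_1$ be smooth compactly supported functions of $-h^2\Delta_\Gamma$ with
values in $[0,1]$. Choose them so that $Y=1$ on the spectral interval $[0,16]$
and $Y_1Y=Y$. Put
\[
E(t)=Y_1\cE(t)Y_1,\qquad P=h^2\partial_t^2+E(t),\qquad G=E'(0).
\]
The family $E(t)$ and its $t$-derivatives are bounded in $\Psi_h^0$, and
$EY-Y\cE=O(h)$. Suppose $(h^2\Delta+1)u=hF$ on one side of $\Gamma$. Then
$w=YJ^{1/2}u$ satisfies
\begin{equation}\label{e:red}
\|Pw\|\lesssim h(\|u\|+\|F\|),\qquad w(0)=Ya,\qquad hw'(0)=Yb+O(h\|a\|).
\end{equation}

If $Pw=hF$ and $Q(t)=\|hw'\|^2+\la Ew,w\ra$, then at each $t$
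\begin{equation}\label{e:Q}
Q'=\la E'w,w\ra+2\Re\la F,hw'\ra,\qquad
\tfrac12h^2(\|w\|^2)''=2\|hw'\|^2-Q+h\Re\la F,w\ra.
\end{equation}
Since $E$ is bounded, interpolation on $[0,t_0]$ also gives
$\|hw'\|\lesssim\|w\|+h\|F\|$.

\subsection{The bilinear estimate}

\begin{proposition}\label{p:bil}
Let $w_+$ be defined on $[0,t_0]$ and $w_-$ on $[-t_0,0]$. Suppose that
\[
\|w_\pm\|+h^{-1}\|Pw_\pm\|\le1,\qquad \|w_\pm(0)\|\,\|hw_\pm'(0)\|\le1.
\]
Then $|\la hw_-'(0),w_+(0)\ra|\lesssim h^{-1/6}$.
\end{proposition}

\begin{proof}
In Steps 1--3 we treat $w=w_+$. The function $w_-$ is treated by reflecting $t$,
which replaces $G$ by $-G$.

\emph{Step 1: cutting off in $t$.}
By \eqref{e:Q}, $Q$ and $Q'$ are bounded in $L^1$, so $\sup|Q|\lesssim1$. Let
$h^{2/3}\le T\le t_0/4$, and integrate the second identity in \eqref{e:Q} against
$\chi(t/2T)$. The boundary term is $O(h)$, so
\[
\int_0^{2T}\|hw'\|^2dt\lesssim T+h+h^2T^{-2}\lesssim T.
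\]
Therefore $w_T=\chi(t/T)w$ satisfies
\begin{equation}\label{e:cut}
\|Pw_T\|\lesssim hT^{-1/2}.
\end{equation}

\emph{Step 2: the rate of change of the curvature.}
Let $h^{1/4}\le\kappa\lesssim1$. Put $V(t)=\frac ih[E(t),G]$ and $V_0=V(0)$. These
are self-adjoint and bounded in $\Psi^0_h$, and $V(t)-V_0=O(t)$. If
$\varphi'\in C_c^\infty(\R)$, then
\begin{equation}\label{e:comm}
\tfrac ih[E(t),\varphi(G/\kappa)]=\kappa^{-1}\varphi'(G/\kappa)V(t)+O(h\kappa^{-2}),
\qquad [V(t),\varphi(G/\kappa)]=O(h/\kappa).
\end{equation}
To see this, use Fourier inversion, the formula
$[A,e^{isG}]=i\int_0^se^{i(s-r)G}[A,G]e^{irG}dr$, and $[G,V(t)]=O(h)$.

Fix a real $\varphi\in C_c^\infty(\R)$ and write $\varphi_\kappa=\varphi(G/\kappa)$.
Let $\Phi'=\varphi^2$ and $A=\Phi(G/\kappa)V_0$. The operator $A$ is bounded and
independent of $t$. Green's formula in $t$ and \eqref{e:cut} therefore give
\[
\Big|\int\big\la\tfrac ih[E,A]w_T,w_T\big\ra dt\Big|
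\lesssim T^{-1/2}+\|w(0)\|\|hw'(0)\|\lesssim T^{-1/2}.
\]
By \eqref{e:comm}, $\frac ih[E,A]=\kappa^{-1}V(t)\varphi_\kappa^2V_0+O(1)$. Using
$V(t)-V_0=O(t)$ and Cauchy--Schwarz, we obtain
$\|\varphi_\kappa V_0w_T\|^2\lesssim\kappa T^{-1/2}+T^2$. Take $T$ to be a small
multiple of $\kappa^{2/5}$. It follows that, for a small fixed $c$,
\begin{equation}\label{e:kato}
\|\varphi_\kappa V_0w_{c\kappa}\|\lesssim\kappa^{2/5}.
\end{equation}

\emph{Step 3: localising in the curvature.}
Choose $q>1$ close to $1$ and real smooth functions $\psi_*,\psi$, supported in
$[-1.1,1.1]$ and $[1.05,1.1]$ respectively, such that
$\psi_*(s)^2+\sum_{j\ge0}\psi(|s|/q^j)^2=1$. Consider the operators
\[
\Psi=\psi_*(G/\kappa)\ \text{ with }\kappa=h^{1/4},\qquad
\Psi=\psi(\pm G/\kappa)\ \text{ with }\kappa=q^jh^{1/4}\lesssim1.
\]
Their squares sum to $I$. For each of them put $W=\Psi w_{c\kappa}$. By
\eqref{e:cut}, \eqref{e:comm} and \eqref{e:kato},
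\[
h^{-1}\|PW\|\lesssim\kappa^{-1/2}+\kappa^{-1}(\kappa^{2/5}+\kappa)+h\kappa^{-2}
\lesssim\kappa^{-3/5}.
\]
Let $I_\Psi$ be the interval $\kappa[-1.1,1.1]$ or $\pm\kappa[1.05,1.1]$
associated with $\Psi$. Let $\widetilde G$ be obtained by applying to $G$ the
nearest-point projection of $\R$ onto $I_\Psi$. Put
\begin{equation}\label{e:mod}
\widetilde E(t)=E(t)+t(\widetilde G-G).
\end{equation}
Then $\widetilde EW=EW$, $\widetilde E(0)=E(0)$ and $\widetilde E''=E''$. If $c$ is
small, then $\|\widetilde E'-\widetilde G\|\le\kappa/20$ for $0\le t\le3c\kappa$.
So Corollary \ref{c:scaled} applies.

Because $\kappa\ge h^{1/4}$, we have $\kappa^{-3/5}\lesssim\omega$. Hence
\eqref{e:glide} gives $\cC_\kappa(W)\lesssim\omega$ for every $\Psi$. For
$\Psi=\psi(G/\kappa)$, \eqref{e:diff} gives the better bound
$\cC_\kappa(W)\lesssim\kappa^{-3/5}$.

\emph{Step 4: summation.}
Let $W_\pm$ be the localisations of $w_\pm$ by the same $\Psi$. Then
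\[
|\la\Psi hw_-'(0),\Psi w_+(0)\ra|\le\cC_\kappa(W_-)^{1/2}\cC_\kappa(W_+)^{1/2}.
\]
For $\Psi=\psi_*(G/h^{1/4})$ this is $O(\omega)=O(h^{-1/6})$. For
$\Psi=\psi(\pm G/\kappa)$ the better bound holds for $W_\pm$. The product is then
$O((\omega\kappa^{-3/5})^{1/2})=O(\kappa^{1/30}h^{-1/6})$. These terms form a
geometric series with sum $O(h^{-1/6})$.
\end{proof}

\section{New bounds on the boundary integral operators}\label{s:ops}

In this section $\Gamma$ is Lipschitz and piecewise smooth, and we prove
\eqref{e:ops}.

\subsection{The kernels near the diagonal}\label{s:near}

Write $\Phi_k=\Phi^{\rm n}+\Phi^{\rm f}$ with $\Phi^{\rm n}=\chi(k|x|)\Phi_k$, and
use the same superscripts for the associated operators. Let $\Phi$ be either
$\Phi^{\rm n}$ or $\Phi_{ik}$, and let $\Phi_0$ be the Laplace fundamental
solution. Then
\[
k|\Phi|+|\nabla\Phi-1_{k|x|<1}\nabla\Phi_0|
\lesssim k^{d-1}(k|x|)^{3/2-d}e^{-k|x|/2}.
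\]
The right-hand side defines a uniformly bounded operator on $L^2(\Gamma)$ by
Schur's test. The truncations of the singular integral with kernel $\nabla\Phi_0$
are uniformly bounded on $L^2(\Gamma)$ \cite{CMM}. Hence
\[
\|K_k-K^{\rm f}\|\lesssim1,\qquad
\|S^{\rm n}\|_{L^2\to H^1_h}+\|S_{ik}\|_{L^2\to H^1_h}\lesssim k^{-1}.
\]

Let $M_{ij}=n_i\partial_j-n_j\partial_i$, which is a tangential derivative. For
smooth $\Phi$,
\[
\partial_{n(x)}\partial_{n(y)}\Phi(x-y)
=-\sum_{i<j}M_{ij}^xM_{ij}^y\Phi(x-y)-n(x)\cdot n(y)\,\Delta\Phi(x-y).
\]
For $\Phi_k$, the limit of this identity at $\Gamma$ is Maue's formula. Subtract
from it the identity for $\Phi^{\rm f}$. This shows that $H_k-H^{\rm f}$ is
$\sum_{i<j}M_{ij}S^{\rm n}M_{ij}$ plus the operator with kernel
$n(x)\cdot n(y)(k^2\Phi_k+\Delta\Phi^{\rm f})$. That kernel is supported in
$k|x-y|\le2$, and Schur's test bounds its norm by $Ck$. Thus
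$\|H_k-H^{\rm f}\|_{H^1_h\to L^2}\lesssim k$. It remains to prove that
\begin{equation}\label{e:far}
\|K^{\rm f}\|\lesssim k^p,\qquad \|H^{\rm f}\|\lesssim k.
\end{equation}

\subsection{Normal derivatives of nearly tangential waves}

\begin{lemma}\label{l:normal}
Let $0<\hbar\le1$ and $\ell+\hbar^{1/2}\le\theta\lesssim1$. Let
$\Sigma=\{x_d=F_0(x')\}$, where $F_0$ is supported in a fixed ball and
$|\partial^\alpha F_0|\le C_\alpha\ell$ for all $\alpha$. Suppose that
\[
\|U\|_{H^2_\hbar(\R^d)}+\hbar^{-1}\|(\hbar^2\Delta+1)U\|\le1,\qquad
\|\hbar\partial_dU\|_{L^2(|x_d|\le C\theta)}\lesssim\theta,
\]
where $C$ is sufficiently large. Then
$\|\hbar\partial_nU\|^2_{L^2(\Sigma)}\lesssim\theta$.
\end{lemma}

\begin{proof}
Use a two-sided collar of $\Sigma$ and put $w=\chi(2t/t_0)J^{1/2}U$. Then
$\hbar^2w''+\cE w=\hbar F$ with $\|F\|\lesssim1$, and $\cE'$ has norm $O(\ell)$
from $H^2_\hbar$ to $L^2$. Let $T=c\theta$. Since
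$\partial_t=\partial_d+O(\ell)\nabla$, we have
$\|\hbar w'\|_{L^2(|t|\le2T)}\lesssim\theta$.

Apply \eqref{e:Q} with $\cE$ and $\hbar$ in place of $E$ and $h$. The first
identity gives $|Q(t)-Q(0)|\lesssim\theta$ for $|t|\le2T$. The second gives
\[
\Big|\int\chi(t/T)Q\,dt\Big|\lesssim\theta^2+\hbar+\hbar^2\theta^{-2}
\lesssim\theta^2.
\]
Hence $|Q(0)|\lesssim\theta$.

Put $\sigma=(\hbar\theta)^{1/3}$, $\Pi_-=1_{(-\infty,0)}(\cE(0))$ and
$\nu=(\sigma^2+|\cE(0)|)^{1/2}$. The Green's function of
$\hbar^2\partial_t^2-\nu^2$ gives
\[
\nu\Pi_-w(0)=-\frac1{2\hbar}\int e^{-\nu|t|/\hbar}\,
\Pi_-\big(\hbar F-\sigma^2w-(\cE(t)-\cE(0))w\big)\,dt.
\]
By Cauchy--Schwarz, its norm is at most a constant times
\[
\hbar^{-1}\big[(\hbar/\sigma)^{1/2}(\hbar+\sigma^2)+\ell(\hbar/\sigma)^{3/2}\big]
\lesssim\theta^{1/2}.
\]
Thus $\|\hbar w'(0)\|^2\le Q(0)+\|\nu\Pi_-w(0)\|^2\lesssim\theta$. Finally,
$\hbar\partial_nU-\hbar w'(0)=O(\hbar^{1/2})$ by the standard trace inequality.
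\end{proof}

\subsection{Estimates at one scale}

Fix two smooth pieces $\Gamma_1\ni x$ and $\Gamma_2\ni y$ of $\Gamma$, possibly
equal. Decompose $\Phi^{\rm f}$ into the kernels
$(\chi(|x|/\ell)-\chi(2|x|/\ell))\Phi_k$, where $\ell=2^j/k\lesssim1$ and $j\ge1$.
For each $\ell$, cut $\R^d$ into cubes of side $c\ell$. Each cube interacts with
boundedly many others, all at distance comparable to $\ell$.

Take one such pair, dilate by $1/\ell$, and put $\lambda=k\ell=1/\hbar$. After
rigid motions, the two patches $\Sigma_1,\Sigma_2$ lie in graphs as in Lemma
\ref{l:normal}. Let $\mathscr A$ denote the class of kernels
\[
\kappa(x)=\lambda^{(d-1)/2}e^{i\lambda|x|}A(x),\qquad
A\text{ in a bounded subset of }C_c^\infty(\{\tfrac14<|x|<4\}).
\]
Put $p_1=n(x)\cdot(x-y)$ and $p_2=n(y)\cdot(x-y)$. For $\alpha,\beta\in\{0,1\}$,
let $T^{\alpha\beta}:L^2(\Sigma_2)\to L^2(\Sigma_1)$ denote any operator with
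kernel $p_1^\alpha p_2^\beta\kappa(x-y)$, where $\kappa\in\mathscr A$.

On $\mathscr A$, the operator $\hbar\partial_j$ acts as multiplication by
$ix_j/|x|$, modulo $\hbar\mathscr A$. By the asymptotics of Hankel functions, the
block of $K^{\rm f}$ is therefore of the form $T^{01}$. The block of
$k^{-1}H^{\rm f}$ is $T^{11}$ plus finitely many terms $\hbar T^{00}$, composed
with bounded multiplication operators.

Stationary phase gives $|\widehat\kappa(\xi)|\lesssim\la|\xi|-\lambda\ra^{-N}$ for
every $N$. So $\widehat\kappa$ is a product of two multipliers with this decay.
For any such multiplier $m$,
\begin{equation}\label{e:tr}
\|m(D)F\|_{L^2(\Sigma_i)}\lesssim\Theta\|F\|,\qquad
\|\hbar\partial_nm(D)F\|_{L^2(\Sigma_i)}\lesssim\|F\|.
\end{equation}
Here $\Theta=\lambda^{1/4}$ in general, and $\Theta=\min(\lambda^{1/4},k^{1/6})$ in
the piecewise-curved case. The first bound follows by integrating
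\eqref{e:restr} in $r$; for $k^{1/6}$, apply \eqref{e:restr} before dilating. The
second is Lemma \ref{l:normal} with $\theta\sim1$.

Put $N_0=\Theta$ and $N_1=1$, and define
\[
U_\beta[\phi](x)=\int_{\Sigma_2}p_2^\beta\kappa(x-y)\phi(y)\,ds(y),\qquad x\in\R^d.
\]
By the duals of \eqref{e:tr}, $U_\beta[\phi]$ is a finite sum of terms $m(D)F$ with
$\|F\|\lesssim N_\beta\|\phi\|$. Consequently,
\begin{equation}\label{e:basic}
\|T^{00}\|\lesssim\Theta^2,\qquad \|T^{01}\|\lesssim\Theta.
\end{equation}

We now refine these bounds. In the undilated variables, let
$d_1(y)=\operatorname{dist}(y,\widetilde\Gamma_1)$, where $\widetilde\Gamma_1$ is
the extension of $\Gamma_1$. Define
\[
\theta_\ell(y)=1_{\{d_1(y)\le4\ell\}}\big(d_1(y)/\ell+\ell+(k\ell)^{-1/2}\big),
\]
and define $\theta'_\ell(x)$ in the same way using $\widetilde\Gamma_2$. For every
$\varepsilon>0$, summing geometric series gives
\begin{equation}\label{e:sum}
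\sup_y\sum_\ell\theta_\ell(y)^\varepsilon
+\sup_x\sum_\ell\theta'_\ell(x)^\varepsilon\le C_\varepsilon.
\end{equation}

We claim that
\begin{equation}\label{e:gain}
\|T^{1\beta}1_{\{\theta_\ell\le\theta\}}\|\lesssim\theta^{1/2}N_\beta,\qquad
\|1_{\{\theta'_\ell\le\theta\}}T^{\alpha1}\|\lesssim\theta^{1/2}N_\alpha.
\end{equation}
By symmetry it suffices to prove the first bound. We may assume
$\ell+\hbar^{1/2}\le\theta\lesssim1$. Choose dilated coordinates in which
$\{x_d=0\}$ is tangent to $\Sigma_1$. If $\phi$ is supported in
$\{\theta_\ell\le\theta\}$, then $|y_d|\lesssim\theta$ on its support. With a
different kernel from $\mathscr A$ on the right,
\[
\hbar\partial_dU_\beta[\phi]=x_dU_\beta[\phi]-U_\beta[y_d\phi]
+O_{L^2(\R^d)}(\hbar\Theta\|\phi\|).
\]
So a constant multiple of $U_\beta[\phi]/(N_\beta\|\phi\|)$ satisfies the
hypotheses of Lemma \ref{l:normal}. For a suitable $\kappa$ we also have
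$T^{1\beta}\phi=\hbar\partial_nU_\beta[\phi]+O(\hbar\Theta^2\|\phi\|)$, and
$\hbar\Theta^2\le\theta$. This proves \eqref{e:gain}.

\subsection{Summation over scales}\label{s:sum}

\emph{The hypersingular operator.}
The terms $\hbar T^{00}=O((k\ell)^{-1/2})$ are summable in $\ell$. Between the
dyadic level sets $\theta_\ell\sim s$ and $\theta'_\ell\sim s'$, \eqref{e:gain}
bounds $T^{11}$ by $C\min(s,s')^{1/2}\le C(ss')^{1/4}$. Hence
\[
|\la T^{11}\phi,\psi\ra|\lesssim
\|\theta_\ell^{1/8}\phi\|\,\|(\theta'_\ell)^{1/8}\psi\|.
\]
Sum over the cubes and over $\ell$, using Cauchy--Schwarz and \eqref{e:sum}. This
gives $\|H^{\rm f}\|\lesssim k$.

\emph{The double-layer operator.}
By \eqref{e:basic}, $\|K^{\rm f}\|\lesssim\sum_\ell(k\ell)^{1/4}\lesssim k^{1/4}$.
Now let $\Gamma$ be piecewise curved, and fix a small $\ell_0$. By
\eqref{e:basic}, the scales $\ell\le k^{-1/3}$ and $\ell\ge\ell_0$ contribute
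$O(k^{1/6})$. For the other scales, $(k\ell)^{-1/2}\le\ell$. Put
\[
A_\ell=\{y:\ c\ell^2\le d_1(y)\le C\ell^2\},
\]
with $c$ small and $C$ large. These sets have bounded overlap. By \eqref{e:gain},
\[
|\la T^{01}1_{A_\ell}\phi,\psi\ra|\lesssim
k^{1/6}\|1_{A_\ell}\phi\|\,\|(\theta'_\ell)^{1/4}\psi\|.
\]
By \eqref{e:sum}, these terms contribute $O(k^{1/6})$ in total.

If $y\notin A_\ell$, let $y_*$ be its nearest point on $\widetilde\Gamma_1$. In the
undilated variables,
\[
n(x)\cdot(x-y)=n(x)\cdot(x-y_*)\pm d_1(y)\,n(x)\cdot n(y_*).
\]
The first term has size comparable to $|x-y_*|^2$, by the curvature assumption.
The second has size comparable to $d_1(y)$. Since $y\notin A_\ell$, one of them
dominates. After dilation this gives $|p_1|\sim\theta_\ell(y)$, on a slightly
enlarged patch in $x$.

All tangential $x$-derivatives of $p_1$ are $O(\ell)$. So on the level set
$\theta_\ell\sim s$, the function $s/p_1$ is smooth in $x$, uniformly in $y$.
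Expand it in local coordinates as $\sum_je^{ij\cdot x'}c_j(y)$, with
$\sum_j\|c_j\|_\infty\lesssim1$. This expresses $T^{01}$ on that level set in terms
of $s^{-1}T^{11}$, so its norm is $O(s^{-1/2})$ by \eqref{e:gain}. Summing over
dyadic $s\gtrsim\ell$, and then over $\ell\ge k^{-1/3}$, gives $O(k^{1/6})$. This
proves \eqref{e:far}.

\section{Bounds on the exterior and interior problems}\label{s:bvp}

Let $\cN$ map the Neumann datum $b$ of an outgoing solution to its Dirichlet
datum $a$. Green's identity shows that $\cN$ is its own transpose. By density,
boundary data may be taken smooth.

\begin{lemma}\label{l:ext}
Let $u$ be outgoing, with $(h^2\Delta+1)u=hF$ in $\Omega^+$ and
$\operatorname{supp}F\subset\overline D$. Then
\begin{equation}\label{e:ext}
\|u\|_{L^2(\Omega^+\cap D)}+h^{1/3}\|a\|_{H^1_h}
\lesssim\varrho(k)\big(\|F\|+h^{-1/3}\|b\|\big).
\end{equation}
If $F=0$, then also $\|(1-Y^2)a\|\lesssim\varrho(k)\|b\|$.
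\end{lemma}

\begin{proof}
Put $M=\|u\|_{L^2(\Omega^+\cap D)}+\|F\|+\|b\|$. Apply \eqref{e:glide}, with
$\kappa$ a large constant, to a fixed cutoff of the function in \eqref{e:red}.
This gives
\[
h^{1/3}\|Ya\|^2\lesssim h^{-1/3}M^2+\|a\|(\|b\|+h\|a\|).
\]
Green's identity bounds the squared $H^1_h$ norm of $u$ in the collar by
$C(M^2+h\|a\|\|b\|)$. Rellich's identity with the normal vector field then gives
\[
\|h\nabla_\Gamma a\|^2\le\|a\|^2+C(M^2+h\|a\|\|b\|).
\]
Since $\|(1-Y)a\|\le\frac14\|h\nabla_\Gamma a\|$, these inequalities imply
$\|a\|_{H^1_h}\lesssim h^{-1/3}M$. This is Tataru's bound.

If $b=0$, then \eqref{e:ext} follows from the definition of $\varrho$. If $F=0$,
let $u_1$ be the outgoing solution with source $F_1$ and Cauchy data $(a_1,0)$.
Green's identity gives
\[
\Big|\int uF_1\Big|=\Big|\int_\Gamma ba_1\Big|
\lesssim\varrho h^{-1/3}\|b\|\|F_1\|.
\]
So \eqref{e:ext} holds in this case too, and hence in general by linearity.
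Finally, if $F=0$ then \eqref{e:cald} and \eqref{e:HF} give
$\|(1-Z)a\|\lesssim h\|a\|+\|b\|$. Since $(1-Y^2)Z=O(h^\infty)$, the last assertion
follows.
\end{proof}

Let $s$ be the sign of the principal symbol of $\tR$. It is a locally constant
function on $\Gamma$.

\begin{lemma}\label{l:int}
Let $v$ be a smooth solution of $(h^2\Delta+1)v=0$ in $\overline{\Omega^-}$, and
put $g=\tR b-i\eta a$. Uniformly in $\eta\in\R\setminus\{0\}$,
\[
\|b\|+|\eta|\|a\|_{H^1_h}\lesssim\|g\|_{H^1_h},\qquad
\|v\|\lesssim(1+|\eta|^{-1})\|g\|_{H^1_h}.
\]
\end{lemma}

\begin{proof}
Each component of $\Omega^-$ has connected boundary, so Green's identity gives
$\Im\la a,sb\ra=0$. By G\aa rding's inequality,
\[
\|b\|^2_{H_h^{-1/2}}\lesssim\Re\la\tR b,sb\ra=\Re\la g,sb\ra.
\]
Therefore $\|b\|_{H_h^{-1/2}}+|\eta|\|a\|_{H_h^{1/2}}\lesssim\|g\|_{H_h^{1/2}}$.
Next, by \eqref{e:cald},
\[
\big[(1-Z)\tR-2i\eta k(1-Z)S_k\big]b=(1-Z)g-2i\eta(1-Z)K_ka.
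\]
By \eqref{e:HF}, the right-hand side is $O(\|g\|_{H^1_h})$ in $H^1_h$. The operator
on the left, divided by $1+|\eta|$, is bounded in $\Psi_h^{-1}$. It is uniformly
elliptic for $|\xi|\ge3$, because $\eta$ and the symbols of $\tR$ and
$k(1-Z)S_k$ are real. Hence
\[
\|b\|\lesssim\|g\|_{H^1_h}+\|b\|_{H_h^{-1/2}}\lesssim\|g\|_{H^1_h}.
\]
The bound on $a$ follows from $i\eta a=\tR b-g$, and the bound on $v$ from
\eqref{e:mor}.
\end{proof}

\begin{proposition}\label{p:comp}
In the setting of Lemma \ref{l:int},
\[
\|\cN b\|\lesssim\varrho(k)(1+|\eta|^{-1})k^{1/2}\|g\|_{H^1_h}.
\]
\end{proposition}

\begin{proof}
Normalise $\|g\|_{H^1_h}=1$. Let $u$ be outgoing with Cauchy data
$(\cN\psi,\psi)$, where $\|\psi\|=1$. Put $M_-=1+|\eta|^{-1}$ and
$M_+=\varrho h^{-1/3}$. Use \eqref{e:red} and Lemmas \ref{l:ext} and \ref{l:int}.
They show that constant multiples of $YJ^{1/2}v/M_-$ and $YJ^{1/2}\bar u/M_+$
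satisfy the hypotheses of Proposition \ref{p:bil}. In particular, the condition
on the exterior traces holds because
$\|\cN\psi\|\|\psi\|\lesssim\varrho h^{-2/3}\le M_+^2$. Thus
\begin{align*}
\Big|\int_\Gamma\psi\,\cN b\Big|=\Big|\int_\Gamma b\,\cN\psi\Big|
&\lesssim h^{-1/6}M_-M_++h\|a\|\|\cN\psi\|+\|b\|\|(1-Y^2)\cN\psi\|\\
&\lesssim h^{-1/2}\varrho M_-.\qedhere
\end{align*}
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:norm}}

The bounds \eqref{e:ops} were proved in \S\S\ref{s:near}--\ref{s:sum}; recall that
$K_k'$ is the transpose of $K_k$. In both cases of the theorem,
$\|R\|_{L^2\to H^1_h}\lesssim k^{-1}$. Therefore
\[
\|B'\|\le|\eta|(\tfrac12+\|K_k'\|)+\|H_k\|_{H^1_h\to L^2}\|R\|_{L^2\to H^1_h}
\lesssim1+|\eta|k^p.\qquad\qed
\]

\subsection{Proof of Theorem \ref{t:upper}}

Put $B_1=B(1-Z)+(i\eta/2-s)Z$. By \eqref{e:HF}, $B_1/(1+|\eta|)$ is bounded in
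$\Psi_h^0$. The principal symbol of $B_1$ is
\[
\frac{i\eta}2-s\Big(z+\tfrac12(1-z)|\sigma(\tR)|(|\xi|^2-1)^{1/2}\Big),
\]
whose modulus is at least $c(1+|\eta|)$. So, for $h$ small independently of $\eta$,
$B_1$ is invertible and $(1+|\eta|)B_1^{-1}$ is bounded in $\Psi_h^0$. The operator
$B-B_1$ is smoothing. Hence $B$ is Fredholm of index zero, and $\phi$ is smooth
whenever $B\phi$ is.

Suppose that $B\phi=g$ is smooth, and let $(a,b)$ be the interior Cauchy data of
$\mathcal K\phi$. The jump relations give
\begin{equation}\label{e:formula}
\tR b-i\eta a=g,\qquad \phi=\cN b-a.
\end{equation}
This is the factorisation of \cite[Lemma 6.1]{BSW} and \cite[Lemma 7.4]{GMS}. If
$g=0$, then $a=b=0$ by Lemma \ref{l:int}, so $\phi=0$. Thus $B$ is invertible.

Now let $g_0\in L^2(\Gamma)$. By the definition of $B_1$,
\[
B^{-1}g_0=(1-Z)B_1^{-1}g_0+B^{-1}g,\qquad g=(i\eta/2-s)ZB_1^{-1}g_0.
\]
The first term is $O(\|g_0\|/(1+|\eta|))$. The function $g$ is smooth, with
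$\|g\|_{H^1_h}\lesssim\|g_0\|$. In \eqref{e:formula}, Lemma \ref{l:int} gives
$\|a\|\lesssim|\eta|^{-1}\|g_0\|$ and $\|b\|\lesssim\|g_0\|$. We bound $\cN b$
either by Proposition \ref{p:comp}, or by $\|\cN\|\lesssim\varrho k^{2/3}$ from
Lemma \ref{l:ext}. This proves \eqref{e:upper}. For a convex obstacle with positive
curvatures, use instead $\|\cN\|\lesssim k^{1/3}$
(\cite[Theorem 1.5]{BSW}, \cite[Theorem 5.2(i)]{GMS}). \qed

\subsection{Proof of Theorem \ref{t:lower}}\label{s:lower}

If $\mathrm{II}\ge0$ everywhere, then every component of $\Omega^-$ is convex. There
would then be at least two components, and a shortest segment joining distinct
components would be a trapped ray. So there are $x_0\in\Gamma$ and a unit covector
$\xi_0$ at $x_0$ with $\mathrm{II}(\xi_0,\xi_0)<0$. Take $x_0$ as the origin.

We use a small parameter $\varepsilon$. The constants $C,c$ do not depend on
$\varepsilon$, but the terms $O(\cdot)$ and $o(\cdot)$ may. None of them depends on
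$\eta$.

\emph{Step 1: an exterior whispering-gallery wave.}
Let $z_0<0$ be a zero of $\mathrm{Ai}'$. Near $x_0$, solve $|\nabla\varphi_0|=1$
with $d\varphi_0(x_0)=\xi_0$. Put $m=(-\partial_te(0,x,d\varphi_0))^{1/3}>0$, and
solve $2\nabla\varphi_0\cdot\nabla\varphi_1=z_0m^2$. Let
$\varphi=\varphi_0+h^{2/3}\varphi_1$ and $y=h^{-2/3}t$. On smooth amplitudes that
decay rapidly as $y\to+\infty$,
\[
e^{-i\varphi/h}(h^2\partial_t^2+\cE)e^{i\varphi/h}=h^{2/3}L+hL_1+O(h^{4/3}),
\]
where $L=\partial_y^2-m^2(my+z_0)$ and
$L_1=i(2\nabla\varphi_0\cdot\nabla_\Gamma+\Delta_\Gamma\varphi_0)$.

Choose a smooth $\zeta$ supported in $\{|x|\le\varepsilon\}$ with
$\|\zeta\,\mathrm{Ai}(z_0)\|=1$. Put $A_0=\zeta\,\mathrm{Ai}(my+z_0)$, so that
$LA_0=0$. The equation $LA_1=-L_1A_0$ has a rapidly decaying solution supported
over $\operatorname{supp}\zeta$. Indeed, $L_1A_0$ is a combination of
$\mathrm{Ai}(r)$, $\mathrm{Ai}'(r)$ and $r\mathrm{Ai}'(r)$ at $r=my+z_0$. These
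three functions span the image under $\partial_r^2-r$ of the span of
$\mathrm{Ai}'$, $r\mathrm{Ai}$ and $r^2\mathrm{Ai}$. Define
\[
u_0=\chi(2t/t_0)J^{-1/2}e^{i\varphi/h}(A_0+h^{1/3}A_1)\quad(t\ge0),
\]
and let $(f,\psi)$ be its Cauchy data. The layer has width $h^{2/3}$, and
$\mathrm{Ai}'(z_0)=0$. Therefore
\[
\|(h^2\Delta+1)u_0\|=O(h^{5/3}),\qquad \|\psi\|=O(h^{2/3}),\qquad \|f\|=1+o(1).
\]
Since $\varrho\lesssim1$, Lemma \ref{l:ext} gives
\begin{equation}\label{e:Npsi}
\|\cN\psi-f\|_{H^1_h}=O(h^{1/3}).
\end{equation}

Put $f_1=x\cdot h\nabla_\Gamma f$, so that $\|f_1\|\le\varepsilon+o(1)$. Both $f$
and $f_1$ are $e^{i\varphi/h}$ times a uniformly smooth amplitude. Hence, with
$M=|z_0|m^2$ extended to a positive smooth function on $\Gamma$,
\begin{equation}\label{e:window}
E(0)f=h^{2/3}Mf+O(h),\qquad E(0)f_1=h^{2/3}Mf_1+O(h),
\end{equation}
and the same holds with $\cE(0)$ in place of $E(0)$.

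We also have
\begin{equation}\label{e:neg}
\|\Pi_-f\|=O(h^{1/3}).
\end{equation}
To see this, let $\chi_-$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[\frac12\min M,\infty)$. Put $f_-=\chi_-(h^{-2/3}E(0))f$. Since $[E(0),M]=O(h)$,
the commutator of this cutoff with $M$ is $O(h^{1/3})$. So
$(h^{2/3}M-E(0))f_-=O(h)$. Pairing with $f_-$ gives
$ch^{2/3}\|f_-\|^2\le O(h)\|f_-\|$, which proves \eqref{e:neg}.

\emph{Step 2: the associated interior wave.}
Put $\phi=(B')^{-1}(k\psi)$ and $U=(\mathcal KR-i\eta\mathcal S)\phi$. In
$\Omega^+$, $U$ is the outgoing solution with Cauchy data $(\cN\psi,\psi)$. By the
jump relations, $v=U|_{\Omega^-}$ has Cauchy data
\[
a=\cN\psi-h\tR\phi,\qquad b=\psi-i\eta h\phi.
\]
Let $\beta=(1+|\eta|)h\|\phi\|$. By \eqref{e:Npsi},
\begin{equation}\label{e:beta}
\|b\|+\|a-f\|_{H^1_h}\le C\beta+O(h^{1/3}).
\end{equation}
It suffices to prove $\beta\ge ch^{1/6}$. Indeed, we then have
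\[
\|(B')^{-1}\|\ge\frac{h\|\phi\|}{\|\psi\|}\gtrsim\frac{h^{1/6-2/3}}{1+|\eta|}.
\]
We may therefore assume $\beta\le h^{1/6}$.

\emph{Step 3: the interior wave carries mass.}
Fix $\kappa$ by $1.075\,\kappa=m(x_0)^3$. Let $\Psi$ be a smooth real function of
$-G/\kappa$, supported in $[1.05,1.1]$ and equal to $1$ near $1.075$. For small
$\varepsilon$, the operators $\Psi$ and $Y$ fix $f$ and $f_1$ up to $O(h^\infty)$.
Put
\[
W(t)=\chi(t/c\kappa)\,\Psi Y(J^{1/2}v)(-t),\qquad \cC=\cC_\kappa(W).
\]
Since $\|W(0)\|=1+o(1)$, we have
\begin{equation}\label{e:Clow}
\cC\ge ch^{1/3}.
\end{equation}
The function $W$ solves the reflected equation with source $hF$, where
$\|F\|\le C\|v\|$. After the modification \eqref{e:mod}, the reflected family has
derivative at least $\kappa$. Hence \eqref{e:diff}, \eqref{e:neg} and
\eqref{e:beta} give
\begin{equation}\label{e:Cup}
\cC\le C\|v\|^2+C\beta^2+o(h^{1/3}).
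\end{equation}

\emph{Step 4: the mass is detected on the boundary.}
Insert $a=f+(a-f)$ into \eqref{e:mor}. In the terms of
$\int(x\cdot n)(|a|^2-|h\nabla_\Gamma a|^2)$ that contain $f$, integrate by parts
to put the derivatives on $f$. By \eqref{e:window} these terms are $O(h^{2/3})$.
With \eqref{e:beta}, this gives
\[
\|v\|^2\le C\beta^2+2|\la b,f_1\ra|+o(h^{1/3}).
\]
By \eqref{e:window} and interpolation,
\[
\|\Lambda_\kappa^{1/2}f_1\|\le\|f_1\|^{3/4}\|\Lambda_\kappa^2f_1\|^{1/4}
\le(C\varepsilon+o(1))h^{1/6}.
\]
Since $hW'(0)=-\Psi Yb+O(h)$, it follows that
\[
|\la b,f_1\ra|\le(C\varepsilon+o(1))h^{1/6}\cC^{1/2}+O(h).
\]
Combining these bounds with \eqref{e:Cup} gives
\[
\cC\le C\beta^2+C\varepsilon^2h^{1/3}+o(h^{1/3}).
\]
Fix $\varepsilon$ small, and then take $h$ small. Comparison with \eqref{e:Clow}
gives $\beta\ge ch^{1/6}$. \qed

\appendix
\section{Geometric definitions}\label{s:geo}

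\emph{Smooth} means $C^\infty$. A smooth obstacle is \emph{nontrapping} if all
generalised billiard trajectories \cite{MS} starting in a bounded set leave that
set within a uniform time.

The boundary $\Gamma$ is \emph{piecewise smooth} if, up to a set of surface
measure zero, it is a finite disjoint union of sets $\Gamma_i$ of the following
kind. Each $\Gamma_i$ is a relatively compact open subset of the interior of a
compact smooth embedded hypersurface $\widetilde\Gamma_i$, possibly with boundary.
The boundary is \emph{piecewise curved} if each $\widetilde\Gamma_i$ can be chosen
with definite second fundamental form.

\begin{thebibliography}{99}\small
\bibitem{BB} V. M. Babi\v c and V. S. Buldyrev, \emph{Short-Wavelength
Diffraction Theory}, Springer, 1991.
\bibitem{BSW} D. Baskin, E. A. Spence and J. Wunsch, Sharp high-frequency
estimates for the Helmholtz equation and applications to boundary integral
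equations, \emph{SIAM J. Math. Anal.} 48 (2016).
\bibitem{BT} Y. Boubendir and C. Turc, Wave-number estimates for regularized
combined field boundary integral operators in acoustic scattering problems with
Neumann boundary conditions, \emph{IMA J. Numer. Anal.} 33 (2013).
\bibitem{BET} O. Bruno, T. Elling and C. Turc, Regularized integral equations and
fast high-order solvers for sound-hard acoustic scattering problems,
\emph{Int. J. Numer. Methods Eng.} 91 (2012).
\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, Restrictions of the
Laplace--Beltrami eigenfunctions to submanifolds, \emph{Duke Math. J.} 138 (2007).
\bibitem{CGLS} S. N. Chandler-Wilde, I. G. Graham, S. Langdon and E. A. Spence,
Numerical-asymptotic boundary integral methods in high-frequency acoustic
scattering, \emph{Acta Numer.} 21 (2012).
\bibitem{CHT} H. Christianson, A. Hassell and J. A. Toth, Exterior mass estimates
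and $L^2$-restriction bounds for Neumann data along hypersurfaces,
\emph{IMRN} (2015).
\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy
d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes,
\emph{Ann. of Math.} 116 (1982).
\bibitem{Ga16} J. Galkowski, The $L^2$ behavior of eigenfunctions near the
glancing set, arXiv:1604.01699.
\bibitem{Ga19} J. Galkowski, Distribution of resonances in scattering by thin
barriers, \emph{Mem. Amer. Math. Soc.} 259 (2019).
\bibitem{GMS} J. Galkowski, P. Marchand and E. A. Spence, High-frequency estimates
on boundary integral operators for the Helmholtz exterior Neumann problem,
arXiv:2109.06017.
\bibitem{GRS} J. Galkowski, M. Rachh and E. A. Spence, Helmholtz boundary integral
methods and the pollution effect, arXiv:2507.22797.
\bibitem{GS} J. Galkowski and H. F. Smith, Restriction bounds for the free
resolvent and resonances in lossy scattering, \emph{IMRN} (2015); arXiv:1401.6243.
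\bibitem{GSp} J. Galkowski and E. A. Spence, Wavenumber-explicit regularity
estimates on the acoustic single- and double-layer operators, arXiv:1807.09719.
\bibitem{HT} X. Han and M. Tacy, with an appendix by J. Galkowski, Sharp norm
estimates of layer potentials and operators at high frequency,
\emph{J. Funct. Anal.} 269 (2015).
\bibitem{Ka} T. Kato, Smooth operators and commutators, \emph{Studia Math.} 31
(1968).
\bibitem{LSW} D. Lafontaine, E. A. Spence and J. Wunsch, For most frequencies,
strong trapping has a weak effect in frequency-domain scattering,
\emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{MS} R. B. Melrose and J. Sj\"ostrand, Singularities of boundary value
problems II, \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem{Tacy} M. Tacy, The quantisation of normal velocity does not concentrate
on hypersurfaces, arXiv:1403.6575.
\bibitem{Ta} D. Tataru, On the regularity of boundary traces for the wave
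equation, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 26 (1998), 185--206.
\bibitem{Va} B. R. Vainberg, On the short wave asymptotic behaviour of solutions
of stationary problems and the asymptotic behaviour as $t\to\infty$ of solutions
of non-stationary problems, \emph{Russian Math. Surveys} 30 (1975).
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
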